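# A short proof of the Bethe–Sommerfeld conjecture for strong periodic perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parnovski and Sobolev proved that the spectrum of $(-\Delta)^m+B$ on $\mathbb R^d$, $d\ge2$, contains a half-line when $B$ is a periodic pseudo-differential operator of order less than $2m$. They also gave a power lower bound for the band overlap. We give a short self-contained proof of their theorem, with the same hypotheses and the same uniformity. It needs no hierarchy of resonance zones, no volume estimates for intersecting spherical layers, and no simple eigenvalue.

## 1. Introduction

### 1.1. The theorem

Let $d\ge2$ and $m>0$. Let $\Lambda$ be the dual of a lattice of periods in $\mathbb R^d$, and write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For a periodic symbol $b(x,\xi)=\sum_{\theta\in\Lambda}b_\theta(\xi)e^{i\theta\cdot x}$, the operator $H=(-\Delta)^m+\operatorname{Op}(b)$ acts in $L^2(\mathbb R^d)$ by
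$$
\widehat{Hu}(\xi)=|\xi|^{2m}\hat u(\xi)+\sum_{\theta\in\Lambda}b_\theta(\xi-\theta)\,\hat u(\xi-\theta). \tag{1}
$$
We assume that $b$ is symmetric, that is, $b_\theta(\xi)=\overline{b_{-\theta}(\xi+\theta)}$. We also assume that for all $l\ge0$ and all multi-indices $\gamma$,
$$
|\partial^\gamma b_\theta(\xi)|\le C_{l,\gamma}\langle\theta\rangle^{-l}\langle\xi\rangle^{\beta(\alpha-|\gamma|)}, \tag{2}
$$
where
$$
\alpha\in\mathbb R,\qquad 0<\beta<1,\qquad \beta(\alpha-2)<2m-2. \tag{3}
$$
In particular $\alpha\beta<2m$. For $\lambda\in\sigma(H)$, the *overlap function* $\zeta(\lambda)$ is the largest $t$ such that $[\lambda-t,\lambda+t]$ lies in a single spectral band.

**Theorem.** *Put $q=d$ if $d\ge3$, and $q=4$ if $d=2$. There are $\lambda_0,c>0$, depending only on $d,m,\alpha,\beta,\Lambda$ and the constants in (2), such that $[\lambda_0,\infty)\subset\sigma(H)$ and*
$$
\zeta(\lambda)\ge c\,\lambda^{(2m-2-q)/(2m)}\qquad\text{for all }\lambda\ge\lambda_0 .
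$$

This is Theorem 2.1 of Parnovski and Sobolev [PS], with an explicit exponent. Their proof gives the weaker bound in which $q$ is replaced by $d+2+12/(d-1)$.

A standard symbol of order $a<2m$ satisfies (2) and (3) with $\max(0,1-m+a/2)<\beta<1$ and $\alpha=a/\beta$. So [PS, Theorem 2.2] follows as well. In particular, the theorem covers the magnetic Schrödinger operator with smooth periodic potentials in every dimension $d\ge2$.

### 1.2. Earlier proofs

For $-\Delta+V$, the conjecture was proved by Popov–Skriganov and Dahlberg–Trubowitz for $d=2$, by Skriganov for $d=3$ and for rational lattices, and by Helffer–Mohamed for $d=4$. See [K] for references. Parnovski [P] proved it for smooth $V$ in all dimensions $d\ge 2$, and Veliev [V] gave another approach. Barbatis and Parnovski [BP] treated perturbations of order less than $2m-1$.

The proof in [PS] begins with a gauge transformation. It partitions momentum space into resonance zones indexed by lattice subspaces, partially separates variables in each zone, and labels all eigenvalues globally. It then estimates volumes of intersections of deformed spherical layers in order to find a path of simple eigenvalues.

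The simplest earlier proof known to us is Ivrii's [I2]. It allows more general principal symbols, but, as he notes, its smoothness assumptions in $\xi$ are stronger than those of [PS]. It imports the gauge transformation from [I1] and retains the hierarchy of lattice subspaces and resonance zones. It finds a simple eigenvalue by $d-1$ successive displacements along the energy surface, with separate treatment of non-resonant, almost antipodal and resonant points.

### 1.3. What is new

Our contribution is the proof, which rests on three simplifications.

1. **Only the diameter of a resonant block matters.** If a block has diameter $O(D)$, its derivative in the quasimomentum is a scalar matrix up to an error $O(D)$. All its eigenvalues therefore move like a free eigenvalue, whatever the resonance is. This one estimate, (15) below, replaces the resonance zones and the analysis of resonant eigenvalues.

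2. **One union bound suffices.** We work on a single piece of the energy surface, of unit size, and use only the trivial count of competing eigenvalues. This replaces the volume estimates of [PS] and the successive displacements of [I2].

3. **The eigenvalue need not be simple.** Eigenvalues that move in the same direction as the chosen one cannot prevent a band from crossing $\lambda$, so we do not separate them from it.

We also split off the part of the perturbation far from the energy shell in a form that commutes with the gauge transformation. All errors in that transformation are then small in operator norm, and eigenvalues can be compared index by index.

Several ideas are borrowed. The gauge transformation comes from [S, PS], and we perform it one step at a time, as in [BLM]. Lemma 2 is a variant of the diameter bound in [PS, §5.2] and of the Granville–Spencer separation lemma used by Bourgain [B]. Moving along the energy surface, and using curvature against antipodal points, is the idea of [I2]; see also [V]. Everything we need is proved below, apart from basic Floquet theory and the min–max principle.

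## 2. Notation

Write $\lambda=\rho^{2m}$, with $\rho$ large. The constants $C,c>0$, the rates in $o(\cdot)$, and the meaning of "large" depend only on the data listed in the theorem. Put
$$
E=\rho^2,\qquad L=\rho^\beta,\qquad \varepsilon=\rho^{\beta(\alpha-2)-(2m-2)},\qquad r=\rho^\kappa,\qquad D=r^{d^2}L,
$$
where $\kappa=\min\{\beta,(1-\beta)/(3d^2)\}$. By (3), $\varepsilon$ is a negative power of $\rho$. Since $d^2+d+2\le 2d^2$,
$$
r\to\infty,\qquad r\le L\le D,\qquad r^{d+2}D=o(\rho). \tag{4}
$$
Let $\Sigma_s$ denote the shell $\{\xi:\rho/s\le|\xi|\le s\rho\}$.

**Kernels.** A *kernel* is a function $a(\eta,\xi)$ defined for $\xi,\eta\in\mathbb R^d$ with $\eta-\xi\in\Lambda$. We write $a_\theta(\xi)=a(\xi+\theta,\xi)$ and $(\partial^\gamma a)_\theta=\partial^\gamma a_\theta$. For each $k\in\mathbb R^d$, a kernel defines a matrix on $\ell^2(\Lambda)$:
$$
a[k]=\big(a(n'+k,n+k)\big)_{n',n\in\Lambda}.
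$$
Products and adjoints of kernels are those of these matrices. Functions of $\xi$ are regarded as diagonal kernels. Since $a[k]$ is a sum of weighted shifts,
$$
\|a[k]\|\le\|a\|:=\sum_\theta\sup_\xi|a_\theta(\xi)|. \tag{5}
$$

**Floquet theory** (see [RS, §XIII.16], [K]). By (1), $H$ is the direct integral over $k\in\mathbb R^d/\Lambda$ of the matrices $H[k]$ given by
$$
\rho^{2-2m}H[k]=(h+B)[k],\qquad h(\xi)=\rho^{2-2m}|\xi|^{2m},\qquad B_\theta=\rho^{2-2m}b_\theta .
$$
In this normalisation the energy $\lambda$ becomes $E$.

By (2) and $\alpha\beta<2m$, the matrix $B[k]$ is infinitesimally bounded relative to $h[k]$. So $H[k]$ is self-adjoint on $\{u\in\ell^2:(|n|^{2m}u_n)\in\ell^2\}$ and bounded below, and its resolvent is compact and continuous in $k$. Its eigenvalues $\lambda_1(H[k])\le\lambda_2(H[k])\le\dots$ are continuous and periodic in $k$. Their ranges are the bands, whose union is $\sigma(H)$.

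We use two consequences of min–max. A self-adjoint perturbation of norm $s$ moves each $\lambda_j$ by at most $s$. If a family of Hermitian matrices satisfies $M'(s)\ge vI$ on an interval, then each $\lambda_j(M(s))$ increases there at rate at least $v$.

Finally, put $\nu(\xi)=2m(|\xi|/\rho)^{2m-2}$. On $\Sigma_5$ we have $c\le\nu\le C$ and
$$
|\partial^\gamma h|\le C_\gamma\rho^{2-|\gamma|},\qquad \nabla h=\nu\xi,\qquad
\nabla^2h[w,w]=\nu\Big(|w|^2+(2m-2)\frac{(w\cdot\xi)^2}{|\xi|^2}\Big). \tag{6}
$$

## 3. Removing the non-resonant entries

For $j\ge1$, let $\mathcal S_j$ be the linear space of smooth kernels $a$, depending on $\rho$, such that
$$
a_\theta=0\ \text{ for }|\theta|>Cr,\qquad \|\partial^\gamma a\|\le C_\gamma\,\varepsilon^jL^{2-|\gamma|}\ \text{ for all }\gamma .
$$
These spaces decrease with $j$. The commutator of two kernels is
$$
[a,a']_\theta(\xi)=\sum_{\phi+\phi'=\theta}\Big\{\big(a_\phi(\xi+\phi')-a_\phi(\xi)\big)a'_{\phi'}(\xi)-a_\phi(\xi)\big(a'_{\phi'}(\xi+\phi)-a'_{\phi'}(\xi)\big)\Big\}.
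$$
For $a\in\mathcal S_i$ and $a'\in\mathcal S_j$, each difference gains a factor $Cr/L$ by the mean value theorem. Leibniz's rule gives $\|\partial^\gamma[a,a']\|\le C_\gamma r\varepsilon^{i+j}L^{3-|\gamma|}$. Thus
$$
(rL)^{-1}[\mathcal S_i,\mathcal S_j]\subset\mathcal S_{i+j}. \tag{7}
$$

Call a kernel $Z$ *resonant* if $Z(\eta,\xi)=0$ whenever $\xi,\eta\in\Sigma_3$ and $|h(\eta)-h(\xi)|\ge rL$.

Choose cutoffs $\psi,\chi$ with values in $[0,1]$, each a fixed smooth function of $\xi/\rho$, such that:

- $\psi=1$ on $\Sigma_3$ and $\psi=0$ outside $\Sigma_4$;
- $\chi=0$ on $\Sigma_4$ and $\chi=1$ outside $\Sigma_5$.

Put $W=\chi B\chi$.

**Proposition 1.** *For each fixed $N$ there is a Hermitian resonant kernel $Z\in\mathcal S_1$ such that $A=h+W+Z$ satisfies*
$$
\big|\lambda_j(A[k])-\rho^{2-2m}\lambda_j(H[k])\big|\le C\rho^{-N}\qquad\text{for all }j,k. \tag{8}
$$

*Proof.* Write $P\approx Q$ if the ordered eigenvalues of $P[k]$ and $Q[k]$ differ by $O(\rho^{-N})$, uniformly in the index and in $k$. We show by induction on $j$ that
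$$
h+B\approx h+W+Z+V,\qquad Z\in\mathcal S_1\text{ resonant},\quad V\in\mathcal S_j, \tag{9}
$$
with $Z$ and $V$ Hermitian. Fix $M\ge2$ with $\varepsilon^ML^2\le\rho^{-N}$. When $j=M$, the term $V$ can be dropped by (5), which proves the proposition.

*The case $j=1$.* The entry
$$
(B-W)_\theta(\xi)=\big(1-\chi(\xi+\theta)\chi(\xi)\big)B_\theta(\xi)
$$
vanishes unless $\xi$ or $\xi+\theta$ lies in $\Sigma_5$. So $|\xi|\le5\rho+|\theta|$ on its support, and (2) bounds it by $C_l\rho^2\langle\theta\rangle^{2m-l}$. Taking $l$ large, we see that the part of $B-W$ with $|\theta|>r$ has norm $O(\rho^{-N})$.

Let $V$ be the part with $|\theta|\le r$. On its support $c\rho\le|\xi|\le C\rho$, so (2) gives $|\partial^\gamma B_\theta|\le C_\gamma\langle\theta\rangle^{-d-1}\varepsilon L^{2-|\gamma|}$. Also $|\partial^\gamma\chi|\le C_\gamma L^{-|\gamma|}$. Hence $V\in\mathcal S_1$, and (9) holds with $Z=0$.

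*From $j$ to $j+1$.* Let $P=h+W+Z+V$ be as in (9). Fix a smooth real odd function $F$ with $F(t)=1/t$ for $|t|\ge1$. Define the skew-Hermitian kernel
$$
\Psi(\eta,\xi)=\frac{\psi(\eta)\psi(\xi)F(t)}{rL}\,V(\eta,\xi),\qquad t=t(\eta,\xi)=\frac{h(\eta)-h(\xi)}{rL}.
$$
Then
$$
[\Psi,h](\eta,\xi)=-\psi(\eta)\psi(\xi)\,tF(t)\,V(\eta,\xi),
$$
so $Z'=V+[\Psi,h]$ is Hermitian and resonant.

For $\xi\in\Sigma_4$, $|\theta|\le Cr$ and $|\gamma|\ge1$, (6) gives
$$
|\partial_\xi^\gamma t(\xi+\theta,\xi)|\le C_\gamma\rho^{1-|\gamma|}/L\le C_\gamma L^{-|\gamma|}.
$$
The functions $F(t)$ and $tF(t)$ are bounded, together with all their derivatives. So $rL\Psi$, $[\Psi,h]$ and $Z'$ belong to $\mathcal S_j$. By (7), $\operatorname{ad}_\Psi=[\Psi,\cdot\,]$ maps $\mathcal S_i$ into $\mathcal S_{i+j}$. Moreover $\Psi W=W\Psi=0$, because $\psi\chi=0$. Therefore
$$
\operatorname{ad}_\Psi P-[\Psi,h]\in\mathcal S_{j+1},\qquad \operatorname{ad}_\Psi^pP\in\mathcal S_{pj}\quad(p\ge1), \tag{10}
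$$
and all these kernels are Hermitian.

Each $\Psi[k]$ has finitely many non-zero entries, so $e^{s\Psi[k]}$ is unitary and preserves the domain of $P[k]$. Taylor's formula in $s$ gives
$$
\Big\|e^{\Psi[k]}P[k]e^{-\Psi[k]}-\sum_{p=0}^{M-1}\frac{(\operatorname{ad}_\Psi^pP)[k]}{p!}\Big\|\le\frac{\|\operatorname{ad}_\Psi^MP\|}{M!}\le C\rho^{-N}.
$$
By (10), the sum has kernel $h+W+(Z+Z')+V'$ with $V'\in\mathcal S_{j+1}$ Hermitian. This is (9) for $j+1$. ∎

From now on, $A$ and $Z$ are given by Proposition 1 with $N=q+1$.

## 4. Small blocks

Let $R\ge1$. Call $\xi,\eta\in\mathbb R^d$ *adjacent* if $\theta=\eta-\xi$ satisfies
$$
\theta\in\Lambda,\qquad 0<|\theta|\le R,\qquad |\theta\cdot\xi|\le RL,\qquad|\theta\cdot\eta|\le RL .
$$
The connected components of this graph are called *clusters*.

**Lemma 2.** *Every cluster has diameter at most $CR^{d^2}L$, where $C$ depends only on $\Lambda$.*

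*Proof.* We show by induction on $j$ that if the steps of a path span a space of dimension at most $j$, then its endpoints are at distance at most $D_j=C_jR^{jd}L$. Here $1=C_0\le C_1\le\cdots$. The case $j=0$ is trivial, and the case $j=d$ is the lemma.

Take a path from $\xi$ to $\eta$ whose steps span a space $U$ of dimension $j\ge1$. Let $\theta_1,\dots,\theta_j$ be those steps that are not in the span of the earlier steps. They form a basis of $U$. The steps before $\theta_i$ span a space of dimension less than $j$, so the step $\theta_i$ starts within $D_{j-1}$ of $\xi$. Hence
$$
|\theta_i\cdot\xi|\le RL+RD_{j-1}\le2RD_{j-1}.
$$

The volume $|\theta_1\wedge\dots\wedge\theta_j|$ is at least $c$, since it is the length of a non-zero vector of the lattice $\bigwedge^j\Lambda$. So the dual basis $\theta_i^*$ of $U$ satisfies
$$
|\theta_i^*|=\frac{|\bigwedge_{l\ne i}\theta_l|}{|\theta_1\wedge\dots\wedge\theta_j|}\le CR^{j-1}.
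$$
The orthogonal projection of $\xi$ onto $U$ is $\sum_i(\theta_i\cdot\xi)\theta_i^*$, and therefore has length at most $CR^jD_{j-1}$. Reversing the path gives the same bound for the projection of $\eta$. Since $\eta-\xi\in U$, we get $|\eta-\xi|\le CR^dD_{j-1}$. ∎

We now make three choices.

**The radius $R$.** Let $\xi\ne\eta$ lie in $\Sigma_3$, with $Z(\eta,\xi)\neq0$, and put $\theta=\eta-\xi$. Then $|\theta|\le Cr$ and $|h(\eta)-h(\xi)|<rL$. On $\Sigma_3$, $h$ is a function of $|\xi|^2$ with derivative $\nu/2\ge c$. Hence $\big|2\theta\cdot\xi+|\theta|^2\big|\le CrL$. Since $r\le L$, we can fix $R=Cr$ so that, for every such pair,
$$
\xi-z\ \text{ and }\ \eta-z\ \text{ are adjacent whenever }|z|\le2. \tag{11}
$$
By Lemma 2, clusters then have diameter at most $CD=o(\rho)$.

**A direction $e$.** There are $O(r^d)$ vectors $\theta\in\Lambda$ with $0<|\theta|\le R$. For each of them, the unit vectors $e$ with $|e\cdot\theta|<s$ form a set of spherical measure at most $Cs$. So we can fix a unit vector $e$ such that
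$$
|e\cdot\theta|\ge cr^{-d}\qquad(\theta\in\Lambda,\ 0<|\theta|\le R). \tag{12}
$$
Write $\xi^\perp=\xi-(\xi\cdot e)e$.

**A base point $k_*$.** Let $g=h+Z_0$, where $Z_0(\xi)=Z(\xi,\xi)$. This is a real function, and it is the diagonal of $A$ on $\Sigma_4$. Since $Z\in\mathcal S_1$,
$$
|g-h|\le C\varepsilon L^2=o(E),\qquad|\nabla^2(g-h)|\le C\varepsilon=o(1). \tag{13}
$$
Thus $g(\rho e/2)<E<g(2\rho e)$. Fix a positive multiple $k_*\in\Sigma_2$ of $e$ with $g(k_*)=E$.

For $|z|\le2$, we index the matrix $A[k_*+z]$ by the fixed set $\Omega=k_*+\Lambda$, and write it as
$$
\mathsf A(z)=\big(A(\eta+z,\xi+z)\big)_{\eta,\xi\in\Omega}. \tag{14}
$$
Call a cluster $X\subset\Omega$ *active* if it meets $\Sigma_2$, and in that case choose a point $\xi_X\in X\cap\Sigma_2$. Active clusters lie within $o(\rho)$ of $\Sigma_2$, so they contain at most $C\rho^d$ points in total. The remaining points of $\Omega$ are called *outer*.

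**Proposition 3.** *For $|z|\le2$ the following hold.*

**(a)** *$\mathsf A(z)$ is the orthogonal sum of its blocks $\mathsf A_X(z)$ on the active clusters and one block on the outer points.*

**(b)** *For every active $X$ and every $w\in\mathbb R^d$,*
$$
\big\|\partial_w\mathsf A_X(z)-\nu(\xi_X)(w\cdot\xi_X)\,I\big\|\le CD|w|. \tag{15}
$$

**(c)** *If $|\xi_X^\perp|\le rD$, then $X=\{\xi_X\}$ and $\mathsf A_X(z)=g(\xi_X+z)$.*

**(d)** *Each ordered eigenvalue of the outer block is either below $E-1$ for all $|z|\le2$, or above $E+1$ for all $|z|\le 2$.*

*Proof.* (a) Let $\xi$ lie in an active cluster, and let $A(\eta+z,\xi+z)\ne0$ with $\eta\neq\xi$. Since $\chi(\xi+z)=0$, this is an entry of $Z$, so $|\eta-\xi|\le Cr$. Both $\xi+z$ and $\eta+z$ therefore lie in $\Sigma_3$. By (11), $\eta$ is adjacent to $\xi$.

(b) For $\xi\in X$ we have $|\xi+z-\xi_X|\le CD$, so (6) gives $|\nabla h(\xi+z)-\nu(\xi_X)\xi_X|\le CD$. The kernel $W$ does not contribute to the block. By (5), the derivative of $Z$ contributes at most $C\varepsilon L|w|\le CD|w|$.

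(c) Here $|\xi_X\cdot e|\ge\rho/3$. For $\theta\in\Lambda$ with $0<|\theta|\le R$, (12) and (4) give
$$
|\theta\cdot\xi_X|\ge c\rho r^{-d}-Cr^2D>RL .
$$
So no point is adjacent to $\xi_X$.

(d) The inequality $2|u_nu_{n'}|\le|u_n|^2+|u_{n'}|^2$ bounds the quadratic form of a Hermitian matrix, in absolute value, by that of the diagonal matrix of its absolute column sums. Since $\alpha\beta<2m$, we have, uniformly in $\xi$,
$$
\sum_\theta|(W+Z)_\theta(\xi)|\le C\rho^{2-2m}\langle\xi\rangle^{\alpha\beta}+C\varepsilon L^2\le o(1)\,\big(h(\xi)+E\big).
$$
Let $h_i$ be the $i$-th smallest of the numbers $h(\xi+z)$ with $\xi$ outer. By min–max, the $i$-th eigenvalue of the outer block differs from $h_i$ by at most $o(1)(h_i+E)$.

An outer point satisfies $|\xi|<\rho/2$ or $|\xi|>2\rho$. In the first case $h(\xi+z)\le(2/3)^{2m}E$, and in the second $h(\xi+z)\ge(3/2)^{2m}E$. The number of outer points of the first kind does not depend on $z$. This proves (d). ∎

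## 5. Proof of the theorem

Call the ordered eigenvalues $\mu(z)$ of the individual blocks *branches*. Together they list the eigenvalues of $\mathsf A(z)$ with multiplicity. The active blocks have at most $C\rho^d$ branches, and by (15) these are Lipschitz with constant $C\rho$. We call a branch of the active block $X$:

- *transversal* if $|\xi_X^\perp|>rD$;
- *forward* if $|\xi_X^\perp|\le rD$ and $\xi_X\cdot e>0$;
- *backward* if $|\xi_X^\perp|\le rD$ and $\xi_X\cdot e<0$.

Forward and backward branches are the smooth functions $\mu(z)=g(\xi_X+z)$. For them $|\xi_X\cdot e|\ge\rho/3$, so (15) gives
$$
\partial_e\mu\ge c\rho\quad\text{(forward)},\qquad\partial_e\mu\le-c\rho\quad\text{(backward)}. \tag{16}
$$
The proof of (c) applies to the point $k_*$, so $\mu_*(z)=g(k_*+z)$ is a forward branch. It satisfies $\mu_*(0)=E$.

### Step 1. A piece of the energy surface

Let $Y=\{y\in e^\perp:|y|\le1\}$, a ball of dimension $d-1\ge1$. Since $k_*^\perp=0$, (15) gives $|\partial_u\mu_*|\le CD$ for unit vectors $u\perp e$. In particular $|\mu_*(y)-E|\le CD=o(\rho)$ on $Y$. By (16), the intermediate value theorem and the implicit function theorem, there is a smooth function $f$ on $Y$ such that
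$$
\mu_*(z(y))=E,\qquad z(y)=y+f(y)e,\qquad|f|+|\nabla f|\le CD/\rho=o(1). \tag{17}
$$
For a unit vector $u\perp e$, we write $w=\partial_uz(y)=u+(\partial_uf)e$. Thus $1\le|w|\le2$.

### Step 2. Transversal and backward branches are rarely close to $E$

We claim that for each such branch $\mu$ and each $0<\delta\le1$,
$$
\operatorname{meas}_{d-1}\{y\in Y:|\mu(z(y))-E|\le\delta\}\le C\delta^{d/q}. \tag{18}
$$
The exponent $d/q$ equals $1$ for $d\ge3$ and $1/2$ for $d=2$.

*Transversal branches.* Take $u=\xi_X^\perp/|\xi_X^\perp|$. By (17), $w\cdot\xi_X\ge rD-CD$. Hence (15) gives
$$
\partial_u\big[\mathsf A_X(z(y))\big]\ge(crD-CD)I\ge I .
$$
So $\mu(z(y))$ increases at rate at least $1$ along every chord of $Y$ parallel to $u$. Each chord meets the set in (18) in length at most $2\delta$, and Fubini's theorem gives (18).

*Backward branches.* First let $\mu$ be either forward or backward. Let $u\perp e$ be any unit vector, and put $p=\xi_X+z(y)$. By the chain rule,
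$$
\partial_u^2\big[\mu(z(y))\big]=\nabla^2g(p)[w,w]+(\partial_e\mu)\,\partial_u^2f. \tag{19}
$$
We have $p\in\Sigma_3$ and $|w\cdot p|\le CrD=o(\rho)$. By (6) and (13), the first term on the right of (19) is at least $c$.

For $\mu=\mu_*$, the left side of (19) vanishes and $\partial_e\mu>0$. Hence $\partial_u^2f<0$. For a backward branch $\partial_e\mu<0$, so the second term in (19) is positive as well. Thus $\Phi(y)=\mu(z(y))$ satisfies $\nabla^2\Phi\ge cI$ on $Y$.

Use polar coordinates $y=y_1+su$ about a point $y_1$ where $\Phi$ attains its minimum on $Y$. Along each ray, within $Y$, we have $0\le s\le2$ and $\partial_s\Phi\ge cs$. If the ray meets the set in (18), it therefore does so in an interval $[s_1,s_2]$ with $s_2^2-s_1^2\le C\delta$. It follows that
$$
\int_{s_1}^{s_2}s^{d-2}\,ds\le
\begin{cases}C\delta,& d\ge3,\\ C\sqrt\delta,& d=2.\end{cases}
$$
Integrating over the directions $u$ proves (18).

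### Step 3. A band crosses $E$

Take $\delta=c_0\rho^{-q}$. The union of the sets in (18) has measure at most $C\rho^d\delta^{d/q}=Cc_0^{d/q}$. For a small constant $c_0$, this is less than the measure of $Y$. So there is a point $z_0=z(y_0)$ such that
$$
\mu_*(z_0)=E,\qquad|\mu(z_0)-E|>\delta\quad\text{for all transversal and backward }\mu .
$$

Put $z_\pm=z_0\pm c_1\delta\rho^{-1}e$, so that $|z_\pm|\le2$. Choose the constant $c_1$ so small that every active branch changes by at most $\delta/2$ between $z_0$ and $z_\pm$. Let $\delta'=c_2\delta$, with a small constant $c_2\le1/2$. Then **every** branch satisfies
$$
\mu(z_0)\le E\ \Longrightarrow\ \mu(z_-)\le E-\delta',\qquad
\mu(z_0)\ge E\ \Longrightarrow\ \mu(z_+)\ge E+\delta'. \tag{20}
$$
For transversal and backward branches this follows from the choice of $z_0$ and $c_1$. For forward branches it follows from (16), and for outer branches from Proposition 3(d).

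Since $\mu_*(z_0)=E$, there is an index $j$ with $\lambda_j(\mathsf A(z_0))=E$. At $z_0$, at least $j$ branches are $\le E$ and at most $j-1$ branches are $<E$. By (20),
$$
\lambda_j(\mathsf A(z_-))\le E-\delta',\qquad\lambda_j(\mathsf A(z_+))\ge E+\delta'.
$$
The error in (8) is $C\rho^{-q-1}$, which is at most $\delta'/2$ for large $\rho$. Hence
$$
\lambda_j(H[k_*+z_-])\le\lambda-\tfrac12\rho^{2m-2}\delta',\qquad
\lambda_j(H[k_*+z_+])\ge\lambda+\tfrac12\rho^{2m-2}\delta'.
$$
By continuity, the $j$-th band of $H$ contains the interval between these two values. So for every large $\rho$ we have $\lambda\in\sigma(H)$ and $\zeta(\lambda)\ge c\rho^{2m-2-q}$. All constants, and the threshold for $\rho$, depend on $b$ only through the constants in (2). The theorem is proved. ∎
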